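# Spectral correlations: oscillatory contributions in individual chaotic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smooth and oscillatory parts of the two-point spectral correlation function of a single quantum graph with two bonds entering and two leaving each vertex. No ensemble average or Gaussian hypothesis is needed. For large chaotic graphs we prove that the oscillatory part is the periodic-orbit product conjectured by Bogomolny and Keating, with a mean square error smaller by a power of the system size. The delta function at the Heisenberg time predicted by Mehlig and Wilkinson is obtained exactly, for graphs of any size. Its weight is the square of a classical spectral determinant.

---

The levels of a classically chaotic system are correlated like eigenvalues of a random matrix when their separation is comparable with the mean spacing $\Delta$. At larger separations the correlations depend on the short periodic orbits [1]. Andreev and Altshuler (AA) [2] found that non-universal corrections also enter the terms which oscillate on the scale $\Delta$. Let $d(E)$ be the density of states and

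$$R(\epsilon)=\Delta^2\langle d(E+\epsilon/2)\,d(E-\epsilon/2)\rangle-1 .\tag{1}$$

In the absence of time-reversal symmetry, their relation between the smooth and oscillatory parts of $R$ is

$$R^{\rm av}\simeq-\frac{\Delta^2}{4\pi^2}\,\partial_\epsilon^2\log D(\epsilon),\qquad R^{\rm osc}\simeq\frac{\cos(2\pi\epsilon/\Delta)}{2\pi^2}\,D(\epsilon).\tag{2}$$

Mehlig and Wilkinson (MW) [3] explained (2) by assuming that the distance between two distant levels is Gaussian, with slowly varying variance. For chaotic systems they predicted that the oscillations do not decay. The form factor, which is the Fourier transform of $R$, should then have a delta function at the Heisenberg time $t_{\rm H}=2\pi/\Delta$ (we put $\hbar=1$). Its weight should be proportional to $(t_0/t_{\rm H})^2$, where $t_0$ is the shortest period. MW also noted that the Gaussian assumption is doubtful for these systems, so that (2) might have to be changed.

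Bogomolny and Keating (BK) [4] had proposed a product over periodic orbits for $R^{\rm osc}$. It differs from the spectral determinant of [5] in its treatment of repeated orbits. Their argument is heuristic, as are the later periodic-orbit [6] and supersymmetric [7] derivations for individual systems. The rigorous results known to us concern ensembles. Recent examples are the leading oscillatory term of the ${\rm Sine}_\beta$ process [8] and the mesoscopic statistics of random quantum graphs [9].

Here we prove the BK formula for a class of individual chaotic systems. We first state the result. We then sum exactly over all periodic orbits of any given period, and estimate these sums at short times, near $t_{\rm H}$, and elsewhere. Finally we verify our hypotheses for almost all graphs of the class and compare the outcome with (2).

*Model and result.* Consider a connected directed graph with $N$ bonds, in which two bonds enter and two leave every vertex [10]. Each vertex $v$ carries a unitary $2\times2$ matrix $\sigma$, whose row index labels the outgoing bond. We write $p_v=|\sigma_{11}|^2$. These blocks form an $N\times N$ unitary matrix $S$. The bond lengths $L_b$ are rationally independent and lie in a fixed interval $[L_-,L_+]$ with $L_->0$.

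The levels are the real solutions of $\det(1-Se^{iEL})=0$, where $L={\rm diag}(L_b)$. The average in (1) is over $E$ alone, and $t_{\rm H}=\sum_bL_b$. The classical dynamics is the Markov chain $M_{b'b}=|S_{b'b}|^2$. Let $\Pi$ be the matrix with all entries $1/N$, and put

$$\tau=N^{-1}\det{}'(1-M),$$

where the prime removes one eigenvalue $1$ of $M$.

We consider sequences of graphs with $N\to\infty$ which satisfy the following conditions, with fixed positive $p_0,C_0,c_0$ and $0<\lambda<1$.

1. Every vertex scatters: $p_0\le p_v\le1-p_0$.
2. The classical motion is mixing: $\|M^j-\Pi\|\le C_0\lambda^j$ for all $j$.
3. Short cycles are isolated: ignoring directions, every ball of radius $\ell=\lfloor c_0\log N\rfloor$ contains at most one cycle. This is the tangle-free condition of [11].
4. Short orbits are not abnormally numerous: $\det'(1-M)\ge N^{-o(1)}$.

Let $\gamma$ run over the primitive periodic orbits with at most $\ell$ bonds. By condition 3 these are simple cycles with no common vertex. Let $t_\gamma$ be the period, $\xi_\gamma$ the product of the scattering amplitudes, and $x_\gamma=|\xi_\gamma|^2$. Define

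$$R^{\rm av}=\frac{2}{t_{\rm H}^2}\sum_\gamma\sum_{r\ge1}t_\gamma^2x_\gamma^r\cos(r\epsilon t_\gamma),\tag{3}$$

$$R^{\rm osc}=2\tau^2\,{\rm Re}\Big[e^{i\epsilon t_{\rm H}}\prod_\gamma\frac{1-2x_\gamma+x_\gamma e^{-i\epsilon t_\gamma}}{(1-x_\gamma)^2\,(1-x_\gamma e^{i\epsilon t_\gamma})}\Big].\tag{4}$$

Our main result is that there is a $\delta>0$ such that, for all large $N$,

$$\overline{(R-R^{\rm av}-R^{\rm osc})^2}\le N^{-4-\delta}.\tag{5}$$

The mean square of (4) is at least $2\tau^4=N^{-4+o(1)}$, so the relative error vanishes as a power of $N$. The bar has either of two meanings.

**(a) Fixed lengths.** The bar is the mean over all real $\epsilon$, taken after convolution with any window whose Fourier transform is compactly supported and bounded by one. The bound does not depend on the window, which may be much narrower than $\Delta$.

**(b) Fixed separations.** Suppose also that the number of cycles with $j$ bonds, ignoring directions, is at most $C_0^j\,o(\log N)$, uniformly in $j$. Draw the lengths independently from a fixed smooth density supported in $[L_-,L_+]$. There is an $\epsilon_0$, independent of $N$, beyond which $R$ is almost surely a locally square integrable function. The bar is then the expectation of the mean over any interval in $\epsilon\ge\epsilon_0$, however short.

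We also show that for every $N$, without conditions 1–4, the term of $R$ with frequency $t_{\rm H}$ is exactly

$$2\tau^2\cos(2\pi\epsilon/\Delta).\tag{6}$$

Below, $C$ and $c$ are positive constants independent of $N$. All estimates are for large $N$ and are uniform in the remaining variables.

*Exact amplitudes.* Put $U=S\,{\rm diag}(z_b)$. For a vector $n$ of non-negative integers let $T=\sum_bn_b$ and $t_n=\sum_bn_bL_b$. Define $TA_n$ as the coefficient of $z^n$ in ${\rm tr}\,U^T$. It is the total amplitude of the closed walks which use each bond $b$ exactly $n_b$ times. It vanishes unless $n$ is *balanced*, that is, conserved at every vertex, and we consider only such $n$.

The trace formula [12] reads $\Delta\,d(E)=1+2t_{\rm H}^{-1}{\rm Re}\sum_{n\ne0}t_nA_ne^{iEt_n}$. Since the $t_n$ are distinct,

$$R(\epsilon)=\frac2{t_{\rm H}^2}\sum_{n\neq0}t_n^2|A_n|^2\cos(\epsilon t_n).\tag{7}$$

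This converges as a distribution, because Parseval's identity on the torus $|z_b|=1$ gives, for each $T$,

$$\sum_{n:\,\sum n_b=T}|TA_n|^2\le N^2 .\tag{8}$$

Such sums over orbits of equal period have been evaluated for small graphs [10,13], and related sums give exact results for characteristic polynomials [14]. We now express every $A_n$ through one determinant.

At a given vertex let $a=(a_1,a_2)$ and $a'=(a_1',a_2')$ be the values of $n$ on the incoming and outgoing bonds. Both have sum $J$. With $a!=a_1!\,a_2!$, put

$$w(a'|a)=\sqrt{a!\,a'!}\;\sum_k\prod_{i,j}\frac{\sigma_{ij}^{k_{ij}}}{k_{ij}!}.\tag{9}$$

Here $k$ runs over the non-negative integer $2\times2$ matrices with row sums $a'$ and column sums $a$. An empty sum is zero. This is a matrix element of the $J$-th symmetric power of $\sigma$ in an orthonormal basis, that is, a Wigner function. We abbreviate

$$w=w(a'|a),\qquad \tilde w=\det\sigma\;w\big(a'-(1,1)\,\big|\,a-(1,1)\big).$$

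By MacMahon's master theorem [15], the coefficient of $z^n$ in $1/\det(1-U)$ equals that in $\prod_b(\sum_{b'}S_{b'b}z_{b'})^{n_b}$. This is $h_n=\prod_vw$. The coefficient of $z^n$ in $\det(1-xU)/\det(1-U)$ is therefore

$$\psi_n(x)=\sum_I(-x)^{|I|}\det S_I\;h_{n-\chi_I},\tag{10}$$

where $I$ runs over sets of bonds, $\chi_I$ is the indicator of $I$, and $S_I$ is the principal submatrix. Differentiating the ratio of determinants at $x=1$ gives $TA_n=-\psi_n'(1)$.

Suppose for the moment that no $w$ vanishes. Let $Q$ have the block pattern of $S$, with blocks $Q_{ij}=\sigma_{ij}\,w(a'-e_i|a-e_j)/w$. If $[\,\cdot\,]$ denotes the normalised average over $k$ with the weights in (9), then $[k_{ij}]=\sqrt{a_i'a_j}\,Q_{ij}$. The row and column sums of $k$ show that the block maps $\sqrt a$ to $\sqrt{a'}$, and that its transpose maps $\sqrt{a'}$ to $\sqrt a$.

The key observation is that $\det k=Jk_{11}-a_1'a_1$ is affine in $k$. Hence $\det[k]=[\det k]$. Evaluating the right side from (9) shows that the block has determinant $\tilde w/w$. If some $a_j$ or $a_i'$ is zero, both of these quantities vanish. Comparing minors at each vertex now gives $\det S_I\,h_{n-\chi_I}=h_n\det Q_I$, so that $\psi_n(x)=h_n\det(1-xQ)$.

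To clear denominators, put $\alpha=\sqrt{a/J}$ and $\alpha_\perp=(-\alpha_2,\alpha_1)$, and similarly for $a'$. The block of $Q$ is $\alpha'\alpha^\top+(\tilde w/w)\,\alpha_\perp'\alpha_\perp^\top$. Define $B_n$ and $F_n$ by the blocks

$$B=\alpha'\alpha'^\top+w\,\alpha'_\perp\alpha_\perp'^\top,\qquad F=\alpha'\alpha^\top+\tilde w\,\alpha_\perp'\alpha_\perp^\top .\tag{11}$$

Here $B$ acts among the outgoing bonds of the vertex and $F$ maps incoming to outgoing bonds. If $J=0$, take $B=1$ and $F=0$. The matrices do not depend on how the bonds at a vertex are labelled. We obtain

$$\psi_n(x)=\det(B_n-xF_n).\tag{12}$$

Both sides are polynomials in the entries of the $\sigma$, so the assumption $w\ne0$ can be dropped.

The vector $\sqrt n$ is fixed by $B_n$, $F_n$ and their transposes. The adjugate of $B_n-F_n$ is thus a multiple of $\sqrt n\sqrt n^{\top}$. Since $-\psi_n'(1)={\rm tr}[{\rm adj}(B_n-F_n)F_n]$, the multiple is $A_n$. The rank-one determinant formula then gives

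$$A_n=\frac{N}{\big(\sum_b\sqrt{n_b}\big)^2}\,\det(B_n-F_n+\Pi).\tag{13}$$

The period $t_{\rm H}$ corresponds to $n=\mathbf 1=(1,\dots,1)$. In this case $\tilde w=\det\sigma$ and $w=(2p_v-1)\det\sigma$. Thus $F_{\mathbf 1}$ is unitary, $\det F_{\mathbf 1}=\det S$, and $F_{\mathbf 1}^{-1}B_{\mathbf 1}=M^\top$. So $\psi_{\mathbf 1}(x)=\det S\,\det(M-x)$, and

$$A_{\mathbf 1}=(-1)^{N-1}\tau\det S .\tag{14}$$

This proves (6). Equation (14) is a quantum counterpart of the BEST theorem, which counts Eulerian circuits by a determinant [16]. A different form factor peak due to Eulerian circuits, at $t_{\rm H}/2$ on undirected graphs, was found in [17].

*Decay of the amplitudes.* From now on we assume conditions 1–4. We have $\log\det'(1-M)=-\sum_j({\rm tr}\,M^j-1)/j$. By condition 2 the terms beyond $j_1=\lceil C\log N\rceil\ge\ell$ are negligible. Since ${\rm tr}\,M^j\ge0$, condition 4 gives

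$$\sum_{j\le j_1}\frac{{\rm tr}\,M^j}{j}=o(\log N),\qquad N\tau=N^{o(1)},\qquad \sup_{j\ge1}{\rm tr}\,M^j\le N^{o(1)} .\tag{15}$$

The number of closed walks of $j$ steps is at most $p_0^{-j}{\rm tr}\,M^j$. For fixed $j$ it is therefore $o(\log N)$.

Put $\omega_v=\max(|w|,|\tilde w|)\le1$. Call a vertex *mixed* unless its four values of $n$ are all $0$ or all $1$. Call it *lopsided* if $\min a_j$ and $\min a'_i$ are both at most $\kappa J$, where $\kappa<1/2$ is a small constant. We need three bounds:

$$\omega_v\le C(1+J)^{-1/4},\qquad \omega_v\le q<1\ \ \text{(mixed)},\qquad\omega_v\le Ce^{-cJ}\ \ \text{(lopsided)}.\tag{16}$$

The first follows from Theorem 2.1 of [18], which states that $|w|\le12\,[4p_v(1-p_v)(J+1)]^{-1/4}$.

For the second, $|w|=1$ with $J>0$ would make $\prod_j(\sigma_{1j}z_1+\sigma_{2j}z_2)^{a_j}$ a monomial. This is impossible because no entry of $\sigma$ vanishes. The same applies to $\tilde w$ when $J>2$, and $\tilde w=0$ at a mixed vertex with $J\le2$. Compactness and the first bound give a uniform $q$. We take $q^2\ge1-p_0$.

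For the third, Vandermonde's identity in (9) gives $|w|^2\le(1-p_0)^J\binom J{a_1}\binom J{a_1'}$, and similarly for $\tilde w$. This decays exponentially if $\kappa$ is small enough.

For $\mu=0,1$ let $s_\mu$ be the number of bonds with $n_b\ne\mu$, and let $s=\min(s_0,s_1)$. We claim that

$$|TA_n|\le N^{o(1)}\,e^{-cs}\prod_v\omega_v^{1/2}.\tag{17}$$

First we show that the number $\nu$ of mixed vertices is at least $cs$. Let $f$ be the indicator of the $N-s_0$ bonds with $n_b=0$. Then $\|Mf-f\|_1\le2\nu$. Fix $j$ with $\|M^j-\Pi\|\le1/2$. It follows that

$$s_0(N-s_0)/N=\|f-\Pi f\|_2^2\le4\|f-M^jf\|_2^2\le4\|f-M^jf\|_1\le8j\nu .$$

Together with $s_1\le N-s_0+2\nu$, this gives $\nu\ge cs$.

By (16), it now suffices to prove, for each $\eta>0$ and for both values of $\mu$, that

$$|TA_n|\le N^{o(1)}e^{\eta s_\mu}\prod_v\omega_v .\tag{18}$$

In the basis $\alpha',\alpha'_\perp$, one row of $B_n-xF_n$ at each vertex is linear in the pair $(w,\tilde w)$. At a vertex with $J=0$ both rows have this form, with the pair $(1,0)$ and arbitrary $\alpha,\alpha'$. A linear form takes its largest modulus on a bidisc where both variables have maximal modulus. At the cost of a factor $\omega_v$, we may therefore replace any such pair by a suitable pair of numbers of modulus one.

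For $\mu=0$ we do this at all vertices with $J>0$, and set $Q=B^{-1}F$, $Q_0=0$ and $g=1$.

For $\mu=1$ we use

$$\phi_n(y)=\det(yB_n-F_n)=y^N\psi_n(1/y),\qquad\phi_n'(1)=TA_n .$$

We make the replacement at all vertices whose values are not all $1$. We set $Q=F^{-1}B$, $Q_0=M^\top$ and $g(y)=\det(1-yM)/(1-y)$. Note that $Q\sqrt n=\sqrt n$ still holds.

In both cases $Q$ is a contraction supported on the graph or its reverse, and $Q-Q_0$ has rank at most $4s_\mu$. With $f(y)=\det(1-yQ)/g(y)$ we have

$$|TA_n|\le g(1)\,|f'(1)|\prod_v\omega_v,\qquad g(1)=N^{o(1)} .$$

Fix $\rho$ between $1$ and $1/\lambda$. The function $f$ is analytic for $|y|\le\rho$. On $|y|=\rho$ the resolvent $(1-yQ_0)^{-1}$ is bounded, so $|f|\le C^{s_\mu+1}$ there. On a circle $|y|=r<1$,

$$\log|f|\le\log2+\sum_j\frac{r^j}{j}\,|{\rm tr}\,Q^j-{\rm tr}\,Q_0^j| .$$

The difference of traces is $o(\log N)$ for fixed $j$, by the count of closed walks. By telescoping it is at most $8js_\mu$ for every $j$. Using the first estimate for $j$ below a large constant and the second above it gives $\log|f|\le\eta s_\mu/2+o(\log N)$.

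Take $r$ close enough to $1$. Hadamard's three circles theorem then gives $\log|f|\le\eta s_\mu+o(\log N)$ on a fixed circle slightly larger than the unit circle. Cauchy's estimate for $f'(1)$ proves (18), and hence (17).

*Distant periods.* Let $\Lambda=\lceil(\log N)^{C_1}\rceil$, with $C_1$ a large constant. Call $n$ *distant* if both $T>\Lambda$ and $\|n-\mathbf 1\|_1>\Lambda$. We show that then $|TA_n|\le(NT)^{-2}$.

Let $n_*=\max_b n_b$, so that $T\le Nn_*$. If $n_*\le\Lambda/\log^2N$, then $s\ge\log^2N$ and (17) suffices.

Otherwise, let $V_0$ consist of one endpoint of a bond carrying $n_*$. Form $V_{i+1}$ by adding to $V_i$ the vertices joined to it by bonds with $n_b\ge\kappa^{i+1}n_*$. Every vertex of $V_i$ has $J\ge\kappa^in_*$. If none of them is lopsided, each has at least three ends of such bonds. By condition 3, $V_i$ spans at most $|V_i|$ bonds. Hence at least $2|V_i|$ such bonds touch $V_i$. They all lie within $V_{i+1}$, so condition 3 gives $|V_{i+1}|\ge2|V_i|$.

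Continue for $\lceil\log_2\log N\rceil$ steps. If $C_1$ is large, all vertices reached have $J\ge\sqrt{n_*}\ge\log^2N$. Either one of them is lopsided, or there are at least $\log N$ of them. In both cases (16) gives $\prod_v\omega_v\le(Nn_*)^{-10}$, and (17) gives the claim. Combining it with (8),

$$\sum_{n\ {\rm distant}}|TA_n|^4\le CN^{-2}.\tag{19}$$

*Short periods.* If $n=r\chi_\gamma$, only one orbit contributes and $A_n=\xi_\gamma^r/r$. These terms of (7) add up exactly to (3). By condition 3, every other $n$ with $T\le\ell$ has $A_n=0$.

Now let $\ell<T\le\Lambda$. In a graph with at most one cycle, at most two directed walks have given endpoints and given length. A closed walk contributing to $A_n$ is thus fixed, up to two choices per segment, by its vertices at times $0,\ell,2\ell,\dots$. Each of these vertices has at most $\Lambda$ possible values. The number of such walks is at most $g_T=(2\Lambda)^{\lceil T/\ell\rceil}=e^{o(T)}$.

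Each walk has amplitude at most $q^T$ in modulus. We bound one factor $|TA_n|^2$ by $g_T^2q^{2T}$ and the other by the Cauchy–Schwarz inequality. With (15) this gives

$$\sum_{n:\,\ell<T\le\Lambda}|TA_n|^4\le\sum_{T>\ell}g_T^3\,q^{2T}\,{\rm tr}\,M^T\le N^{-c}.\tag{20}$$

*Periods near the Heisenberg time.* Write $n=\mathbf 1+m$, and let $\mathcal N$ be the set of $n$ with $\|m\|_1\le\Lambda$. If $m=\sum_\gamma r_\gamma\chi_\gamma$ with all $r_\gamma\ge-1$, define

$$u_m=\prod_\gamma u_\gamma(r_\gamma),\qquad u_\gamma(r)=\xi_\gamma^r\ \ (r\ge0),\qquad u_\gamma(-1)=-\frac{\bar\xi_\gamma}{1-x_\gamma}.\tag{21}$$

For other $m$ put $u_m=0$. Summing geometric series shows that the product in (4) equals $\sum_m|u_m|^2e^{i\epsilon t_m}$, where $t_m=\sum_bm_bL_b$. By (15), $\sum_\gamma x_\gamma=o(\log N)$. Therefore

$$\sum_m|u_m|^2=\prod_\gamma(1-x_\gamma)^{-2}=N^{o(1)},\qquad|u_m|\le N^{o(1)}q^{\|m\|_1}.\tag{22}$$

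We prove two estimates:

$$\max_{n\in\mathcal N}|A_n/A_{\mathbf 1}-u_m|\le N^{-c},\tag{23}$$

$$\sum_{n\in\mathcal N}|A_n/A_{\mathbf 1}|^2\le N^{o(1)}.\tag{24}$$

Consider (23), and let $\delta_1>0$ be small. If $s_1\ge\delta_1\log N$, both terms are small by (17), (15) and (22). Suppose then that $s_1<\delta_1\log N\le\ell/4$. Since $m$ is balanced, no vertex of its support has degree one. By condition 3 the support is a union of disjoint cycles, which need not be directed. Let $X$ be their vertices, $Y$ the $2s_1$ bonds entering $X$, and $Y'$ the bonds leaving $X$.

Put $H_n=F_{\mathbf 1}^{-1}(F_n-B_n)$, so that $H_{\mathbf 1}=1-M^\top$. Since $F_{\mathbf 1}^{-1}\Pi=\Pi$, equation (13) gives

$$\frac{A_n}{A_{\mathbf 1}}=\big(1+O(\Lambda/N)\big)\det\big[1+(H_n-H_{\mathbf 1})G\big],$$

$$G=(H_{\mathbf 1}-\Pi)^{-1}=-\Pi+\sum_{j\ge0}\big((M^\top)^j-\Pi\big).$$

Both $G$ and $H_n-H_{\mathbf 1}$ have bounded norm. The latter has rows only in $Y$ and columns only in $Y\cup Y'$. Hence only the entries of $G$ in $(Y\cup Y')\times Y$ matter.

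A directed walk from $X$ to $X$ with at most $\ell/2$ bonds stays on the cycles. Otherwise some ball of radius $\ell$ would contain two cycles. The terms of $G$ with $j\ge\ell/2-1$, and the remaining multiples of $\Pi$, contribute $O(N^{-c})$. Long walks along the cycles are equally negligible. Up to errors $O(N^{-c})$, the relevant entries are thus those of $(H_{\mathbf 1}^Y)^{-1}$, extended by zero. The superscript denotes restriction to $Y\times Y$. The determinant has size $2s_1$, so

$$\frac{A_n}{A_{\mathbf 1}}=\frac{\det H_n^Y}{\det H_{\mathbf 1}^Y}+O(C^{s_1}N^{-c}).\tag{25}$$

The error is a negative power of $N$ if $\delta_1$ is small enough.

The ratio in (25) factorises over the cycles. At each vertex, the components of $(F_n-B_n)f$ along $\alpha'$ and $\alpha'_\perp$ are

$$\alpha\cdot f_{\rm in}-\alpha'\cdot f_{\rm out},\qquad\tilde w\,\alpha_\perp\cdot f_{\rm in}-w\,\alpha'_\perp\cdot f_{\rm out}.\tag{26}$$

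Restriction to $Y$ sets $f_{\rm out}=0$ on bonds which are not on the cycle. The factor $F_{\mathbf 1}^{-1}$ divides the determinant by $\det\sigma$ at each vertex. There are three cases.

- The cycle is not directed. Then $m=\pm1$ on it, and at some vertex both cycle bonds are incoming, with values $n_b=2$ and $0$. There $\tilde w=0$ and $f_{\rm out}=0$. The second expression in (26) vanishes identically, so the determinant is zero.

- The cycle is an orbit $\gamma$ and $m=r\ge0$ on it. Label the cycle bonds by $1$, and write $p=|\sigma_{11}|^2$. Then $\alpha=\alpha'=(\sqrt{r+1},1)/\sqrt{r+2}$, and (9) gives $\tilde w=\sigma_{11}^r\det\sigma$ and $w/\tilde w=p-(r+1)(1-p)$. Extracting the block $F$, whose determinant is $\tilde w$, leaves $f_{\rm in}-(\alpha\alpha^\top+(w/\tilde w)\alpha_\perp\alpha_\perp^\top)f_{\rm out}$. The $11$ entry of this last matrix is $p$. The determinant for the cycle is therefore $\xi_\gamma^r(1-x_\gamma)$.

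- The cycle is an orbit $\gamma$ and $m=-1$ on it. Now $\alpha=\alpha'=(0,1)$, $\tilde w=0$ and $w=\sigma_{22}=\bar\sigma_{11}\det\sigma$. The two components of $(F_n-B_n)f$ in the bond basis are $-\sigma_{22}f_{{\rm out},1}$ and $f_{{\rm in},2}$. Including the sign of the cyclic shift, the determinant is $-\bar\xi_\gamma$.

The denominator in (25) is the case $r=0$. The ratio is thus $u_m$, and (23) follows.

To prove (24), note that $\det(r-U)/\det(1-rU)$ has modulus one for unitary $U$ and $0<r<1$. Its Fourier coefficients are $r^{T-N}\phi_n(r^2)$. By Parseval's identity,

$$\sum_ny^{T-N}|\phi_n(y)|^2=1,\qquad0<y<1.\tag{27}$$

The vector $\Phi(y)=(\phi_n(y))_{n\in\mathcal N}$ therefore has norm at most $2$ for $1-1/\Lambda\le y\le1$.

We also need a crude bound on the circle $|y|=1+1/\log N$. There $|\det(1-yM)|\le N^{o(1)}$, by (15) and condition 2, and $\|(1-yM)^{-1}\|\le C\log N$. The matrix $yB_n-F_n$ differs from $yB_{\mathbf 1}-F_{\mathbf 1}$ by a bounded matrix of rank at most $4\Lambda$. Thus $|\phi_n|\le N^{o(1)}(C\log N)^{4\Lambda}$. Since $|\mathcal N|\le(2N+1)^\Lambda$, we have $\|\Phi\|\le e^{\Lambda^2}$ on this circle.

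Truncate the Taylor series of $\Phi$ at degree $\Lambda^4$. By Cauchy's estimates, the remainder and its derivative have norm at most $1$ on the unit disc. Markov's inequality states that a real polynomial of degree $D$, bounded by $1$ on an interval of length $1/\Lambda$, has derivative at most $2D^2\Lambda$ there. Applying it to the real part of the projection on any unit vector gives $\|\Phi'(1)\|\le6\Lambda^9+1$. Since $\phi_n'(1)=TA_n$ and $T|A_{\mathbf 1}|=N^{o(1)}$, this proves (24).

*The mean square error.* By (7),

$$R-R^{\rm av}-R^{\rm osc}=\frac2{t_{\rm H}^2}\,{\rm Re}\sum_nP_n\,e^{i\epsilon t_n},\qquad P_n=t_n^2|A_n|^2-t_{\rm H}^2\tau^2|u_m|^2 .$$

The terms $n=r\chi_\gamma$ are omitted from the sum. For these, and for all $n$ with $T\le\Lambda$, we have $u_m=0$, because the disjoint orbits $\gamma$ cover at most half of the bonds.

Each $P_n$ is a quadratic form in the lengths. Let $c_n$ be the sum of the moduli of its coefficients. Outside $\mathcal N$ we use $c_n\le T^2|A_n|^2+N^2\tau^2|u_m|^2$, together with (19), (20) and (22). In $\mathcal N$ we use

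$$c_n\le T^2\tau^2\,\big|\,|A_n/A_{\mathbf 1}|^2-|u_m|^2\big|+\Lambda(2N+\Lambda)\tau^2|u_m|^2,$$

together with (22)–(24) and $N\tau=N^{o(1)}$. The result is

$$\sum_nc_n^2\le N^{-c}.\tag{28}$$

The frequencies $t_n$ are distinct and positive, $|P_n|\le L_+^2c_n$, and $t_{\rm H}\ge NL_-$. This proves (5) in sense (a).

For (b), smoothness of the density gives $|{\mathbb E}\,L_b^je^{i\theta L_b}|\le C/\theta^2$ for $0\le j\le4$. Hence

$$\big|{\mathbb E}\,P_nP_{n'}e^{i\epsilon(t_n-t_{n'})}\big|\le Cc_nc_{n'}\prod_{b:\,n_b\ne n'_b}\frac{C}{\epsilon^2(n_b-n_b')^2}.$$

The difference $n-n'$ is balanced, so each component of its support contains a cycle. Degrees are bounded, so the additional hypothesis in (b) implies that at most $C^jo(\log N)$ connected sets of $j$ bonds contain a cycle. The sum of the last product over all balanced differences is then at most

$$\exp\Big[o(\log N)\sum_{j\ge1}(C/\epsilon^2)^j\Big]=N^{o(1)}\qquad(\epsilon\ge\epsilon_0).$$

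Using $2c_nc_{n'}\le c_n^2+c_{n'}^2$, we find that the series converges in mean square, uniformly for $\epsilon\ge\epsilon_0$. Its mean square is at most $N^{o(1)}\sum_nc_n^2$. With (28), this proves (b).

*Typical graphs.* Fix any vertex matrices obeying condition 1. Then choose two independent uniform permutations $\pi_1,\pi_2$ of the $N/2$ vertices, and join output $i$ of $v$ to input $i$ of $\pi_i(v)$. We check that all the other hypotheses hold with probability tending to one.

On the complement of the constants, the norm of a fixed polynomial in the two permutation matrices converges in probability to its norm in the regular representation of the free group [19]. For a function supported on words of length $j$, the latter norm is at most $j+1$ times its $\ell^2$ norm [20]. For the sixth power of the mean of the two matrices, this bound is $7/8$.

Let $M_*$ be the chain with every $p_v=1/2$. It factors through that mean, so $\|M_*^7-\Pi\|\le0.9$ with high probability. Entrywise, $M\ge2p_0M_*$. Thus $M^7$ is a convex combination of $M_*^7$, with weight $(2p_0)^7$, and a doubly stochastic matrix. This gives condition 2, and also connectedness.

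Exploring a ball of radius $\ell$ reveals at most $C3^\ell$ bonds. Each closes a cycle with conditional probability at most $C3^\ell/N$. Some ball contains two cycles with probability at most $C3^{4\ell}/N$, which gives condition 3 for small $c_0$. The expected number of cycles with $j$ bonds is at most $4^j$, which gives the additional hypothesis in (b).

Finally, ${\rm tr}\,M^j$ is $N$ times the probability that a classical trajectory, started on a random bond, returns to it after $j$ steps. Let $j\le j_1$, and reveal the graph along the trajectory. The probability that two newly revealed bonds lead to vertices already visited is $O(j^4/N^2)$. Otherwise a returning trajectory repeats a simple cycle whose length divides $j$. This has probability $O(1/N)$ for each divisor. The sum in (15) therefore has expectation $O((\log\log N)^2)$, and condition 4 follows.

*Conclusions.* For the graphs considered here, Eqs. (3)–(5) replace the AA relation by a proved relation between the smooth and oscillatory terms. Both are fixed by the same short orbits, together with the classical number $\tau$. The form of (4) is due to BK. What is new is its proof for individual systems, and the exact amplitudes (13) and (14). Three comparisons with the Gaussian theory of MW follow.

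First, the delta function at $t_{\rm H}$ exists, and its weight is exactly $\tau^2$. Their model of the short orbits corresponds to ${\rm tr}\,M^j=0$ for $j<j_0$ and ${\rm tr}\,M^j=1$ thereafter. This gives $\tau\simeq e^{\gamma_{\rm E}}j_0/N$, with $\gamma_{\rm E}$ Euler's constant, and reproduces their estimate including its prefactor.

Second, (2) agrees with (4) only to first order in the $x_\gamma$. It requires equal weights at $t_{\rm H}\pm2t_\gamma$. By (23) the weight at $t_{\rm H}+2t_\gamma$ is $\tau^2[x_\gamma^2+O(N^{-c})]$, while no orbit has period $t_{\rm H}-2t_\gamma$. Thus (2) fails at leading order whenever an orbit of bounded length is present.

Third, the Gaussian sum gives delta functions at $\mu t_{\rm H}$ with weights of order $(t_0/t_{\rm H})^{2\mu^2}$. By (17), those with $\mu\ge2$ are exponentially small in $N$.

Our estimates concern the non-universal range of separations. They do not establish random matrix statistics at $\epsilon\sim\Delta$. They also do not cover time-reversal symmetry or vertices of higher degree, because the derivation of (12) uses the fact that the vertex matrices are $2\times2$.
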